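\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\title{Sharp Convergence of the Root Distribution\\ of Random Log-concave Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose a log-concave vector uniformly from $[0,1]^{n+1}$, raise its entries to the power $n^\alpha$, and use them as the coefficients of a polynomial. For $\alpha=1$, the \emph{beta model}, Feldheim and Sen proved that the empirical root measure converges in probability to an explicit planar law. We prove almost sure convergence and find the exact rate: the L\'evy--Prokhorov distance is asymptotic to $4/\log n$ in the plane and, in probability, to $\theta_*\sqrt{\log n/n}$ on the Riemann sphere, with an explicit $\theta_*$. The second rate is caused by a zero-free cone of half-angle $(2+o(1))\sqrt{\log n/n}$. We also prove a local law down to the optimal scale $(\log n)^{1/4}/\sqrt n$, and identify the microscopic limit of the roots. Finally, we show that for $\alpha>0$ the same planar law describes the radially rescaled roots if and only if $\alpha<2$.
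\end{abstract}

\section{Introduction}

A polynomial with positive coefficients $b_0,\dots,b_n$ is \emph{log-concave} when the sequence $\log b_k$ is concave. Such polynomials are common in combinatorics and geometry \cite{Stanley}. Their roots are all real if every quotient $b_k^2/(b_{k-1}b_{k+1})$ exceeds $4$ \cite{Kurtz}, and weaker uniform bounds on the quotients keep the roots out of a sector around the positive axis \cite{Handelman}. To learn where the roots of a typical log-concave polynomial lie, Feldheim and Sen \cite{FS} introduced a family of random models, and found one whose roots spread over the whole plane. We sharpen their theorem and follow the roots down to the scale of their spacing.

\subsection{The Power Models}

Let $(\xi_0,\dots,\xi_n)$ be i.i.d.\ mean-one exponential variables conditioned to form a convex sequence, so that $(e^{-\xi_k})$ is a uniform log-concave vector in $[0,1]^{n+1}$. The $\alpha$-power model is
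\[
P_{n,\alpha}(z)=\sum_{k=0}^n b_kz^k,\qquad b_k=e^{-n^\alpha\xi_k},
\]
and $P_n=P_{n,1}$ is the beta model. We use the coordinates $z=e^w$, $w=x+i\phi$ throughout. Define a probability measure $\mu$ on $\C$ by
\[
d\mu=\rho(x)\,dx\,\frac{d\phi}{2\pi},\qquad \rho(x)=\frac{2}{(4+|x|)^2}.
\]
The main result of \cite{FS}, Theorem~2 there, is that the empirical root measure $\mu_n$ of $P_n$ converges to $\mu$ in probability. It is also shown there that the roots equidistribute on the unit circle when $\alpha<1$, and that for $\alpha>1$ the numbers $n^{1-\alpha}\log|\zeta|$, with $\zeta$ running over the roots, have limiting density $\rho$.

Let $\mu_{n,\alpha}$ be the empirical measure of the points $|\zeta|^{n^{1-\alpha}}e^{i\arg\zeta}$, where $\zeta$ runs over the roots of $P_{n,\alpha}$. Thus $\mu_{n,1}=\mu_n$. Our almost sure statements hold under every coupling of the different degrees.

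\begin{mainthm}\label{thm:as}
If $0<\alpha<2$, then almost surely $\mu_{n,\alpha}\to\mu$ weakly. If $\alpha\ge2$, then $\mu_{n,\alpha}$ does not converge to $\mu$, even in probability.
\end{mainthm}

\subsection{The Beta Model}

Write $d_L$ for the L\'evy--Prokhorov distance on $\C$, and $\widehat d_L$ for the same distance on the Riemann sphere, viewed as the unit sphere of $\R^3$ with the chordal metric. The function
\[
\Lambda(\theta)=\frac2\pi\int_0^\infty\frac{(4+x-2\theta\cosh x)_+}{(4+x)^2}\,dx,\qquad\theta>0,
\]
is continuous, non-increasing and unbounded near $0$. It therefore has a unique fixed point $\theta_*$. Numerically, $\theta_*\approx0.26$. Our main result is the following.

\begin{mainthm}\label{thm:rate}
For the beta model, as $n\to\infty$,
\[
(\log n)\,d_L(\mu_n,\mu)\to4\quad\text{almost surely},\qquad
\sqrt{\frac n{\log n}}\;\widehat d_L(\mu_n,\mu)\to\theta_*\quad\text{in probability}.
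\]
Almost surely, all limit points of the second sequence lie in $[\theta_*,C]$, where $C$ is an absolute constant.
\end{mainthm}

The planar rate comes from the heavy tail of $\mu$, and no measure with $n$ atoms does asymptotically better. The spherical rate comes from a cone without roots around the positive axis. This cone was seen in simulations in \cite[Figure~2]{FS}, where its width was left undetermined. To describe it, put
\[
L=\log n,\quad \delta_n=\sqrt{\frac Ln},\quad \tau=\sqrt{\frac L2},\quad
\sigma(x)=\sqrt{n\rho(x)},\quad \omega(x)=\frac{\tau}{\sigma(x)}=\Big(2+\frac{|x|}2\Big)\delta_n,
\]
and let $\Gamma_n=\{e^{x+i\phi}:|x|\le L^2,\ |\phi|<\omega(x)\}$. Move each point of $\Gamma_n$ along its circle to the nearer of the points $e^{x\pm i\omega(x)}$, and leave all other points fixed. Denote by $\mu_n^*$ the image of $\mu$ under this map.

\begin{mainthm}\label{thm:local}
There are constants $C,c>0$ such that the following hold with probability $1-O(n^{-2})$.
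\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_n$ has no root $e^{x+i\phi}$ with $|x|\le L^2$ and $\sigma(x)|\phi|\le\tau-2$. Moreover,
\[
\Big|\min_{P_n(\zeta)=0}|\arg\zeta|-2\sqrt{\frac{\log n}n}\Big|\le C\,\frac{(\log n)^{1/4}}{\sqrt n}.
\]
\item For all $z_0=e^{x_0+i\phi_0}$ with $|x_0|\le L$ and $|\phi_0|\le\pi$, all $r\in[L^{1/4},L]$, and all $\chi$ supported in the unit disc with $\|\chi\|_{C^2}\le1$,
\[
n\Big|\int\chi\Big(\frac{\sigma(x_0)}r\log\frac z{z_0}\Big)\,d(\mu_n-\mu_n^*)(z)\Big|\le C\Big(\sqrt L+\frac Lr\Big).
\]
The term $L/r$ can be omitted if $\sigma(x_0)|\phi_0|\ge\tau+r+CL^{1/4}$.
\item Some disc of radius $cL^{1/4}/\sqrt n$, centered at a point $ie^{x}$ with $|x|\le3$, contains no root.
\end{enumerate}
\end{mainthm}

For a bump function $\chi$, the contribution of $n\mu_n^*$ in (ii) has order $r^2$ away from $\Gamma_n$, and order $r^2+r\sqrt L$ when $z_0\in\partial\Gamma_n$. In both cases the relative error is $O(\sqrt L/r^2)$. So the roots follow $\mu_n^*$, uniformly in the location, as soon as $r\gg L^{1/4}$, and by (iii) this threshold cannot be lowered. At the scale $n^{-1/2}$ itself the limit is random. The next theorem answers, for the beta model, the question on microscopic statistics in \cite[Section~1.4]{FS}.

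\begin{mainthm}\label{thm:micro}
Fix $z_0\in\C\smallsetminus[0,\infty)$. The point process
\[
\Big\{\frac{\sqrt n}{4+|\log|z_0||}\Big(\frac\zeta{z_0}-1\Big):P_n(\zeta)=0\Big\}
\]
converges in distribution, in the vague topology, to the zeros of $\mathsf G(v)=\sum_{k\ge0}\gamma_kv^k/\sqrt{k!}$. The $\gamma_k$ are i.i.d.\ standard Gaussian variables, complex if $z_0\notin\R$ and real if $z_0<0$.
\end{mainthm}

\subsection{Discussion}

The proof in \cite{FS}, like those for independent coefficients in \cite{KZ,BD}, compares $\log|P_n|$ with a deterministic potential, up to an error $o(n)$. We compare it with the logarithm of the largest term of $P_n$, which is random. The idea from \cite{FS} of resampling one coefficient then gives an error $O(\log n)$, and this is enough for Theorem~\ref{thm:as}.

The other theorems require the size of $|P_n|$ up to a factor $n^{o(1)}$. Near the largest term, the terms of $P_n$ form a Gaussian bell of width $\sigma\asymp\sqrt n$, perturbed by an integrated random walk. Relative to the largest term, the bell contributes about $\sigma e^{-\sigma^2\phi^2/2}$ at angle $\phi$, and the perturbation about $\sigma^{-3/2}\phi^{-2}$. The bell dominates, and excludes roots, until $\sigma^2\phi^2\approx\log\sigma$. This is the boundary of $\Gamma_n$. The main difficulty is to bound $|P_n|$ from below beyond this point. We do so with a second-order difference operator that annihilates the bell exactly and turns the perturbation into a sum of independent variables.

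Several tools come from the theory of random entire functions. Benatar, Borichev and Sodin \cite{BBS} deduce local equidistribution of zeros from an upper bound together with a lower bound on a net, and we use a version of their subharmonic argument. For i.i.d.\ multipliers they reach the analogue of $r\asymp L^{1/2}$, and they show by a Gaussian example that equidistribution fails at the analogue of $r\asymp L^{1/4}$. That exponent reflects the hole probability found by Sodin and Tsirelson \cite{ST3}. Testing many almost independent values is a familiar way to reach it in the Gaussian case, see \cite{NSV}. The passage from a bound on a potential to a comparison of measures on neighborhoods of sets follows the principle of \cite{ST2,STu}. Local universality for independent coefficients was proved in \cite{TV}, and the last step of our proof of Theorem~\ref{thm:micro} is the functional central limit argument used, for example, in \cite{MY}.

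\subsection{Open problems}

We obtain the constant $\theta_*$ only in probability, and do not determine the almost sure upper limit, which may depend on the coupling. The rescaled roots for $\alpha=0$, and the analogues of Theorems~\ref{thm:rate}--\ref{thm:micro} for $\alpha\ne1$, are not treated here.

\medskip
Section~\ref{sec:slopes} collects estimates on the convex sequence, and Section~\ref{sec:as} proves Theorem~\ref{thm:as}. Section~\ref{sec:exp} describes $P_n$ near a given circle. From this we deduce Theorems~\ref{thm:local} and~\ref{thm:micro} in Section~\ref{sec:local}, and Theorem~\ref{thm:rate} in Section~\ref{sec:rate}. We assume throughout that $n$ is large. The positive constants $C,c$ may change from line to line, $\tO(a)$ means $O(L^Ca)$, and $D(v,r)$ is an open disc.

\section{Slopes of the random convex sequence}\label{sec:slopes}

Put $s_k=n(\xi_k-\xi_{k-1})$ for $1\le k\le n$, and $g_k=s_{k+1}-s_k$. The slopes $s_k$ determine the roots. Taking differences in \cite[Lemma~2.1]{FS} and relabeling the variables gives the following.

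\begin{lem}[\cite{FS}]\label{lem:rep}
Let $E_0,\dots,E_n$ be i.i.d.\ mean-one exponential variables, and let $R$ be independent of them with $\prob(R=i)=\binom{n+1}i\binom{n+1}{n-i}/\binom{2n+2}n$. With $T_j=j(j+1)/2$, the slopes may be realized as
\[
s_k=-n\sum_{j=k}^R\frac{E_j}{T_j}\quad(k\le R),\qquad
s_k=\frac{nE_0}{T_{n-R}}+n\sum_{j=R+1}^{k-1}\frac{E_j}{T_{n-j}}\quad(k>R).
\]
\end{lem}

In particular, for $1\le k\le n-1$ we have $g_k\ge E_k/n$, and more precisely
\begin{equation}\label{eq:gaps}
g_k=\frac{nE_k}{T_k}\ \ (k<R),\qquad g_R=\frac{nE_R}{T_R}+\frac{nE_0}{T_{n-R}},\qquad g_k=\frac{nE_k}{T_{n-k}}\ \ (k>R).
\end{equation}
Let $H$ be the distribution function of $\rho$, and $H_n$ the empirical distribution function of the slopes. Put $\bar k=\min(k,n-k)$ and $\bar s_k=H^{-1}(k/n)$, so that $4+|\bar s_k|=2n/\bar k$. Define
\[
\cI=\{k:\bar k\ge n/L^2\},\qquad
Y=1+\frac1{\sqrt n}\Big(\Big|R-\frac n2\Big|+E_0+\max_{k\le n}\Big|\sum_{j=1}^k(E_j-1)\Big|\Big).
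\]

\begin{lem}\label{lem:rigid}
We have $\prob(Y>t)\le Ce^{-ct^2}$ for $0\le t\le\sqrt n$. If $Y\le L$, then
\[
|s_k-\bar s_k|\le\frac{CY}{\sqrt n}\Big(\frac n{\bar k}\Big)^2\quad(k\in\cI),\qquad
\sup_{|x|\le L^2}|H_n(x)-H(x)|\le\frac{CY}{\sqrt n}.
\]
\end{lem}

\begin{proof}
The variable $R$ is hypergeometric with mean $n/2$, so $\prob(|R-n/2|\ge t)\le2e^{-2t^2/n}$ by \cite{Hoeffding}. Together with the maximal form of Bernstein's inequality, this gives the tail bound.

Let $k\le R$. Replacing each $E_j$ by $1$ turns $s_k$ into $2n/(R+1)-2n/k=\bar s_k+O(Y/\sqrt n)$. By Abel summation the replacement changes $s_k$ by at most $Cn^{3/2}Y/k^2$. The case $k>R$ is the same, with $n-k$ in place of $k$. Since $\rho(\bar s_k)=\frac12(\bar k/n)^2$, we obtain $|H(s_k)-k/n|\le CY/\sqrt n$ for $k\in\cI$. The two extreme slopes with $k\in\cI$ are $\pm(2+o(1))L^2$, so the last claim follows by monotonicity.
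\end{proof}

Let $\cG$ be the event that $Y\le L$, that $\max_jE_j\le L^2$, and that
\begin{equation}\label{eq:expsum}
\Big|\sum_{j\in I}(E_j-1)e^{ij\phi}\Big|\le L^2\sqrt{|I|}\qquad\text{for all intervals }I\subset\{1,\dots,n\}\text{ and all }\phi\in\R.
\end{equation}
When $\max_jE_j\le L^2$ these sums are $n^2L^2$-Lipschitz in $\phi$. Bernstein's inequality and a union bound over $I$ and a grid of mesh $n^{-3}$ therefore give $\prob(\cG^c)\le e^{-cL^2}$.

\section{Almost sure convergence for the power models}\label{sec:as}

Fix $\alpha>0$, put $\kappa=n^{\alpha-1}$, and define
\[
F(w)=P_{n,\alpha}(e^w),\qquad M(x)=\max_k(kx+\log b_k),\qquad u(w)=\log|F(w)|-M(x).
\]
Since $\log(b_{k-1}/b_k)=\kappa s_k$ increases with $k$, we have $M''=\sum_k\delta_{\kappa s_k}$. Let $\lambda_n$ be the average of the uniform probability measures on the $n$ circles $|z|=e^{s_k}$. As a function of $z$, $u$ is harmonic near $0$ and near $\infty$. Hence, for every smooth $\chi$ that is constant near $0$ and near $\infty$,
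\begin{equation}\label{eq:green}
\int\chi\,d(\mu_{n,\alpha}-\lambda_n)=\frac1{2\pi n}\iint u\,\Delta\chi_\kappa\,dx\,d\phi,\qquad\chi_\kappa(x,\phi)=\chi(x/\kappa,\phi).
\end{equation}

\begin{lem}\label{lem:moments}
For every $p\ge1$ there is $C_p$ such that $\|u(w)\|_{L^p(\prob)}\le C_pL$ for all $w$.
\end{lem}

\begin{proof}
Clearly $u\le\log(n+1)$. Fix $k$ and $0<\eps\le1/2$, and condition on $(\xi_j)_{j\ne k}$. Then $\xi_k$ has density proportional to $e^{-s}$ on an interval, whose right endpoint is at distance $g_k/(2n)$ from $\xi_k$ (and is infinite for $k=0,n$). At points at least $\sqrt\eps$ from this endpoint, the density is at most $(1-e^{-\sqrt\eps})^{-1}\le2/\sqrt\eps$.

If $|F(w)|\le\eps b_ke^{kx}$, then $Q/(1+\eps)\le b_k\le Q/(1-\eps)$, where $Q=|\sum_{j\ne k}b_je^{(j-k)w}|$. This confines $\xi_k$ to an interval of length at most $3\eps$ that is determined by the conditioning. As $g_k\ge E_k/n$,
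\[
\prob\big(|F(w)|\le\eps b_ke^{kx}\big)\le6\sqrt\eps+\prob(E_k\le2n^2\sqrt\eps)\le Cn^2\sqrt\eps.
\]
Summing over $k$ gives $\prob(u(w)\le\log\eps)\le Cn^3\sqrt\eps$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Let $0<\alpha<2$ and $\chi\in C_c^\infty(\C\smallsetminus\{0\})$. We have $\iint|\Delta\chi_\kappa|\le C_\chi(\kappa+\kappa^{-1})$. By Lemma~\ref{lem:moments} and Minkowski's inequality, \eqref{eq:green} has $L^p(\prob)$-norm at most $C_{p,\chi}L(n^{\alpha-2}+n^{-\alpha})$. Taking $p$ large and using Borel--Cantelli, we see that it tends to zero almost surely. Lemma~\ref{lem:rigid} gives $\lambda_n\to\mu$ almost surely. A countable dense family of functions $\chi$ now yields vague convergence of $\mu_{n,\alpha}$ on $\C\smallsetminus\{0\}$. This is weak convergence, because $\mu$ gives that set full mass.

Let $\alpha\ge2$, so that $\kappa g_k\ge E_k$. We use Pellet's classical argument. If $E_k>\log9$, then on the circle $x=\kappa(s_k+s_{k+1})/2$ we have $b_je^{jx}<3^{-|j-k|}b_ke^{kx}$ for $j\ne k$. By Rouch\'e's theorem this circle encloses exactly $k$ roots. If also $E_{k-1}>\log9$, the annulus between the two circles contains exactly one root, which must be real and hence negative. Thus $\mu_{n,\alpha}((-\infty,0])\ge1/82$ with probability tending to one, whereas this closed set is $\mu$-null.
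\end{proof}

\section{Local description of the beta model}\label{sec:exp}

From now on $\alpha=1$. For $\nu\in\cI$ put
\[
\sigma=\sigma_\nu=\sigma(\bar s_\nu)=\frac{\bar\nu}{\sqrt{2n}},\qquad J=\lfloor L^2\sigma\rfloor,\qquad q_j=e^{-j^2/(2\sigma^2)},\qquad c_j=\frac{b_{\nu+j}}{b_\nu}e^{js_\nu},
\]
with $c_j=0$ if $\nu+j\notin[0,n]$. Note that $\log\sigma=\tau^2+O(\log L)$. We use the local coordinate $v=y+it=\sigma(w-s_\nu)$ on the rectangles
\[
\Omega=\{|y|\le3L,\ |t|\le4\sigma\},\qquad\Omega'=\{|y|\le2L,\ |t|\le\tfrac72\sigma\}.
\]
On $\cG$, Lemma~\ref{lem:rigid} and \eqref{eq:gaps} show that each $x\in[-L^2,L^2]$ is within $\tO(1/n)$ of some $s_\nu$ with $\nu\in\cI$, and that
\begin{equation}\label{eq:chart}
\sigma(s_\nu+y/\sigma_\nu)=\sigma_\nu\big(1+\tO(n^{-1/2})\big),\qquad|y|\le3L.
\end{equation}
Define the normalized polynomial and the associated noise by
\[
f(v)=\frac{F(w)}{\sqrt\sigma\,b_\nu e^{\nu w}}=\frac1{\sqrt\sigma}\sum_jc_je^{jv/\sigma},\qquad
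Z(v)=\frac1{\sqrt\sigma}\sum_{|j|\le J}(E_{\nu+j}-1)q_je^{jv/\sigma}.
\]
The two are linked by the operator
\[
\cD f(v)=\sigma^2\Big[e^{-1/(2\sigma^2)}\Big(e^{v/\sigma}f\big(v-\tfrac1\sigma\big)+e^{-v/\sigma}f\big(v+\tfrac1\sigma\big)\Big)-2f(v)\Big].
\]

\begin{prop}\label{prop:exp}
On $\cG$, uniformly in $\nu\in\cI$ and $v\in\Omega$,
\begin{align}
f(v)&=\sqrt{2\pi\sigma}\,e^{v^2/2}+\tO\Big(\frac{e^{y^2/2}}{1+t^2}\Big),\label{eq:A}\\
\cD f(v)&=-Z(v)+\tO\big(\sigma^{-1/2}e^{y^2/2}\big),\label{eq:B}\\
\max_jc_je^{jy/\sigma}&=(1+o(1))e^{y^2/2}.\label{eq:C}
\end{align}
\end{prop}

The next proposition shows that the upper bound on $|f|$ given by \eqref{eq:A} is sharp on average. Put
\[
\Phi(v)=(1+t^2)e^{-y^2/2}|f(v)|,\qquad U(v)=\tfrac12y^2+\tfrac12(\tau^2-t^2)_+,
\]
\begin{equation}\label{eq:Enu}
\cE_\nu(v)=\log\Phi(v)-\tfrac12(\tau^2-t^2)_+=\log|f(v)|-U(v)+\log(1+t^2).
\end{equation}

\begin{prop}\label{prop:pot}
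Let $\ell=A_0L^{1/4}$, where $A_0$ is a large absolute constant. There is an event $\cG'\subset\cG$ of probability $1-O(n^{-2})$ on which the following hold for all $\nu\in\cI$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f$ has no zero in $\Omega\cap\{|t|\le\tau-1\}$.
\item For every $v_0\in\Omega'$, the mean of $|\cE_\nu|$ over $D(v_0,\ell)$ is at most $C\tau\ell$. It is at most $C\ell^2$ if $v_0$ is at distance at least $5\ell$ from the lines $t=\pm\tau$.
\end{enumerate}
\end{prop}

\subsection{The expansion -- proof of Proposition~\ref{prop:exp}}

For a sequence $(h_j)$ write $h_j'=h_{j+1}-h_j$ and $h_j''=h_{j+1}-2h_j+h_{j-1}$. Put $h_j=c_j/q_j$ for $j\in\Z$, and $\eta_j=-\log h_j$ where $h_j>0$. Then
\[
\eta_0=0,\qquad\eta_{-1}=-\frac1{2\sigma^2},\qquad\eta_j''=g_{\nu+j}-\sigma^{-2}.
\]
For $|k-\nu|\le2J$, every index of $T$ in \eqref{eq:gaps} equals $\bar\nu+O(J+L\sqrt n)=\bar\nu(1+\tO(1/\sigma))$. So $g_k=\sigma^{-2}E_k+\tO(\sigma^{-3})$, apart from one extra term $\tO(\sigma^{-2})$ at $k=R$. Thus
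\[
\eta_j''=\sigma^{-2}(E_{\nu+j}-1)+r_j,\qquad\sum_{|j|\le2J}|r_j|=\tO(\sigma^{-2}).
\]
Summing and using \eqref{eq:expsum} with $\phi=0$, we get $\eta_j'=\tO(\sigma^{-3/2})$ and then $\eta_j=\tO(\sigma^{-1/2})$. Since $h_j''=h_j(e^{-\eta_j'}-2+e^{\eta_{j-1}'})$, it follows that for $|j|<2J$,
\begin{equation}\label{eq:h}
h_j-1=\tO(\sigma^{-1/2}),\qquad h_j'=\tO(\sigma^{-3/2}),\qquad h_j''=-h_j\eta_j''+\tO(\sigma^{-3}).
\end{equation}

We first dispose of the tails. For $|y|\le4L$, the sequence $c_je^{jy/\sigma}$ is log-concave, equals $1$ at $j=0$, and is at most $e^{-L^3}$ at $j=\pm\lfloor J/2\rfloor$ by \eqref{eq:h}. It is therefore at most $e^{-L^3}$ for all $|j|\ge J/2$. With \eqref{eq:h}, this proves \eqref{eq:C}. Used at $y$ and at $y\pm1/\sigma$, it also shows that the indices $|j|>J$ contribute $O(ne^{-L^3})$ to each sum below.

Put $\phi=t/\sigma$ and $p_j=q_je^{jy/\sigma-y^2/2}=\exp(-\frac12(j/\sigma-y)^2)$, so that $p_j\le1$, $p_j'=O(\sigma^{-1})$ and $p_j''=O(\sigma^{-2})$. The relation $q_{j\pm1}=q_je^{\mp j/\sigma^2-1/(2\sigma^2)}$ gives the exact identity
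\[
e^{-y^2/2}\,\cD f(v)=\sigma^{3/2}\sum_jp_jh_j''e^{ij\phi}.
\]
By \eqref{eq:h},
\begin{equation}\label{eq:second}
\sum_jp_jh_j''e^{ij\phi}=-\sigma^{-2}\sum_{|j|\le J}p_jh_j(E_{\nu+j}-1)e^{ij\phi}+\tO(\sigma^{-2}).
\end{equation}
On $|j|\le J$, the sequence $p_j(h_j-1)$ has supremum and total variation $\tO(\sigma^{-1/2})$. By Abel summation and \eqref{eq:expsum}, replacing $h_j$ by $1$ on the right of \eqref{eq:second} costs $\tO(\sigma^{-2})$. This proves \eqref{eq:B}. Abel summation also shows that \eqref{eq:second} is $\tO(\sigma^{-3/2})$.

Now let $\Sigma=\sum_{j\in\Z}p_j(h_j-1)e^{ij\phi}$. The triangle inequality gives $\Sigma=\tO(\sigma^{1/2})$. For $|j|\le J$, the discrete product rule gives $(p(h-1))_j''=p_jh_j''+\tO(\sigma^{-5/2})$. Hence
\[
(2\cos\phi-2)\Sigma=\sum_j(p(h-1))_j''e^{ij\phi}=\tO(\sigma^{-3/2}).
\]
As $|\phi|\le4$, the two bounds combine to $\Sigma=\tO(\sigma^{1/2}/(1+t^2))$. Finally, by Poisson summation,
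\[
\sqrt\sigma f(v)-e^{y^2/2}\Sigma=\sum_{j\in\Z}q_je^{jv/\sigma}=\sqrt{2\pi}\,\sigma\sum_{m\in\Z}e^{(v+2\pi im\sigma)^2/2}.
\]
On $\Omega$ the terms with $m\ne0$ contribute $O(e^{y^2/2-\sigma^2})$. This proves \eqref{eq:A}.\qed

\subsection{The lower bound -- proof of Proposition~\ref{prop:pot}}

For $v,v'\in\Omega$, Poisson summation gives
\begin{equation}\label{eq:cov}
\E Z(v)Z(v')=\sqrt\pi\sum_{m\in\Z}e^{(v+v'+2\pi im\sigma)^2/4}+O(e^{-L^3}),\qquad\text{and}\quad\overline{Z(v)}=Z(\bar v).
\end{equation}
After multiplication by $e^{-(y^2+y'^2)/2}$, the $m$-th summand has modulus $\exp(-\frac14|v-\overline{v'}+2\pi im\sigma|^2)$.

\begin{lem}\label{lem:net}
If $A_0$ is large, there is an event $\cG'\subset\cG$ of probability $1-O(n^{-2})$ on which, for all $\nu\in\cI$ and $v_0\in\Omega'$, the disc $D(v_0,\ell)$ contains a point with $\Phi\ge e^{-2\ell^2}$.
\end{lem}

\begin{proof}
Fix $\nu$, a point $v_0\in\Omega'\cap(\Z+i\Z)$, and a large constant $B$. Choose $B$-separated points $v_1,\dots,v_N\in D(v_0,\ell/2)$, with $N\ge c\ell^2/B^2$, that lie in a single strip $m\pi\sigma+B\le t\le(m+1)\pi\sigma-B$, $m\in\Z$. The points $v_k$, their conjugates, and all translates of these by $2\pi i\sigma\Z$ then form a $B$-separated set $\mathcal N$.

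Put $X_k=e^{-y_k^2/2}\operatorname{Re}Z(v_k)$. By \eqref{eq:cov}, the covariance matrix of $X=(X_k)$ differs from $\frac{\sqrt\pi}2\mathrm{Id}$ by a matrix whose $k$-th row has absolute sum at most
\[
\frac{\sqrt\pi}2\sum_{v\in\mathcal N,\ v\ne v_k}e^{-|v-v_k|^2/4}+o(1).
\]
Fix $B$ so that this is less than $1/4$. The covariance matrix is then at least $\frac12\mathrm{Id}$, and Proposition~\ref{prop:RV} shows that $X$ has a density bounded by $C^N$. Therefore, for $A_0$ large,
\[
\prob\big(\max_k|X_k|\le e^{-\ell^2}\big)\le(2Ce^{-\ell^2})^N\le e^{-c\ell^4}\le n^{-4}.
\]
Let $\cG'$ be $\cG$ with these $O(n^2)$ events removed. On $\cG'$, \eqref{eq:B} gives a point $v\in D(v_0,\ell/2)$ with $e^{-y^2/2}|\cD f(v)|\ge\frac12e^{-\ell^2}$.

It remains to pass from $\cD f$ to $f$. With $\psi(v)=e^{-v^2/2}f(v)$ we have
\[
\cD f(v)=e^{v^2/2}\sigma^2\big(\psi(v+\tfrac1\sigma)-2\psi(v)+\psi(v-\tfrac1\sigma)\big),\qquad\psi''=e^{-v^2/2}\big(f''-2vf'+(v^2-1)f\big).
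\]
Bound the second difference by $\sigma^{-2}\max|\psi''|$ over the segment $[v-1/\sigma,v+1/\sigma]$, on which $|e^{-v^2/2}|$ varies by a bounded factor. Then apply Cauchy's estimates to $f$ on discs of radius $1/L$, on which $e^{y^2/2}$ varies by a bounded factor. As $1+|v|^2\le CL^2(1+t^2)$, we obtain
\[
e^{-y^2/2}|\cD f(v)|\le CL^4\max_{|v'-v|\le1}\Phi(v').
\]
The lemma follows, since $CL^4=o(e^{\ell^2})$ and every point of $\Omega'$ is within distance $2$ of $\Omega'\cap(\Z+i\Z)$.
\end{proof}

We now prove the proposition. For $|t|\le\tau-1$, the first term of \eqref{eq:A} exceeds the second in modulus by a factor of at least $L^{-C}\sqrt\sigma\,e^{-(\tau-1)^2/2}\ge L^{-C'}e^\tau$, which tends to infinity. This gives (a), and shows that $\cE_\nu=O(\log L)$ in this strip. It also follows from \eqref{eq:A} that
\begin{equation}\label{eq:upper}
\cE_\nu\le C\log L\quad\text{on }\Omega.
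\end{equation}

Let $v_0\in\Omega'$. Either $D(v_0,2\ell)$ meets the strip $|t|\le\tau-1$, or $D(v_0,\ell)\subset\{|t|\ge\tau\}$, in which case we use Lemma~\ref{lem:net}. In both cases some $v_1\in D(v_0,2\ell)$ has $\cE_\nu(v_1)\ge-2\ell^2$. The disc $D=D(v_1,3\ell)$ contains $D(v_0,\ell)$, and $\log(1+t^2)$ varies by $O(\log L)$ on it. Write $\langle\cdot\rangle$ for the mean over $D$. Since $\log|f|$ is subharmonic, \eqref{eq:Enu} gives
\[
\langle\cE_\nu\rangle\ge-2\ell^2-\big(\langle U\rangle-U(v_1)\big)-C\log L.
\]
If $D$ misses the lines $t=\pm\tau$, then $0\le\Delta U\le1$ on $D$, so $\langle U\rangle-U(v_1)\le C\ell^2$. In general this difference is at most $C\tau\ell$, because $\frac12(\tau^2-t^2)_+$ is $\tau$-Lipschitz. By \eqref{eq:upper} we have $|\cE_\nu|\le2C\log L-\cE_\nu$, and (b) follows.\qed

\section{Local distribution of the roots}\label{sec:local}

\subsection{The local law -- proof of Theorem~\ref{thm:local}(ii)}

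Work on $\cG'$, and choose $\nu\in\cI$ with $s_\nu=x_0+\tO(1/n)$. By \eqref{eq:chart}, in the coordinate $v$ the test function becomes a function $\widetilde\chi$ supported in a disc of radius $r+o(1)$ inside $\Omega'$, with $|\Delta\widetilde\chi|\le Cr^{-2}$. Since $\iint\Delta\widetilde\chi=0$ and $\log(1+t^2)$ varies by $O(\log L)$ on this disc,
\[
n\int\widetilde\chi\,d\mu_n=\frac1{2\pi}\iint\log|f|\,\Delta\widetilde\chi=\frac1{2\pi}\iint U\Delta\widetilde\chi+\frac1{2\pi}\iint\cE_\nu\Delta\widetilde\chi+O(\log L).
\]
The measure $\Delta U$ is Lebesgue measure on $\{|t|>\tau\}$, plus $\tau\,dy$ on each of the lines $t=\pm\tau$. By \eqref{eq:chart}, in the coordinate $v$ the measure $2\pi n\mu$ has density $1+\tO(n^{-1/2})$, and $\partial\Gamma_n$ is given by $|t|=\tau+\tO(n^{-1/2})$. Hence the first term on the right is $n\int\widetilde\chi\,d\mu_n^*+o(1)$.

Cover the support of $\widetilde\chi$ by $O(r^2/\ell^2)$ discs of radius $\ell$, of which $O(r/\ell)$ are centered within $5\ell$ of the lines $t=\pm\tau$. By Proposition~\ref{prop:pot}(b), the second term has modulus at most
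\[
Cr^{-2}\big(r^2\cdot\ell^2+r\ell\cdot\tau\ell\big)\le C\big(\sqrt L+L/r\big).
\]
If $\sigma(x_0)|\phi_0|\ge\tau+r+7\ell$, no disc is close to the lines, and the term $L/r$ is absent.\qed

\subsection{The zero-free cone -- proof of Theorem~\ref{thm:local}(i)}

Work on $\cG'$. The first assertion follows from Proposition~\ref{prop:pot}(a) and \eqref{eq:chart}. As $\sigma(x)\le\sigma(0)=\sqrt{n/8}$, it shows that each root with $|x|\le L^2$ has $|\phi|\ge2\delta_n-C/\sqrt n$.

Next let $|x|>L^2$ and $|\phi|\le2\delta_n$. Choose $\nu\in[0,n]$ with $s_\nu\le x\le s_{\nu+1}$, where $s_0=-\infty$ and $s_{n+1}=\infty$. Lemma~\ref{lem:rigid} gives $\bar\nu\le3n/L^2$. Put $m=\lfloor\sqrt n/L\rfloor$. By \eqref{eq:gaps}, $g_k\ge cL^4E_k/n$ whenever $|k-\nu|\le m$. If $m\le j\le n-\nu$, then \eqref{eq:expsum} yields
\[
\log\frac{b_\nu}{b_{\nu+j}e^{jx}}=\sum_{i=1}^j(s_{\nu+i}-x)\ge\sum_{m/2\le i\le m}\ \sum_{k=\nu+1}^{\nu+i-1}g_k\ge\frac{cL^4m^2}n\ge cL^2.
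\]
The same bound holds for $-\nu\le j\le-m$. For $|j|<m$ we have $\cos j\phi>0$. So the real part of $F(w)/(b_\nu e^{\nu w})$ is at least $1-ne^{-cL^2}>0$, and $e^w$ is not a root.

For the opposite bound, apply part (ii) with $z_0=e^{2i\delta_n}\in\partial\Gamma_n$, $r=KL^{1/4}$, and a fixed $\chi\ge0$ with $\chi(0)>0$. The contribution of $n\mu_n^*$ is at least $c\tau r\ge cKL^{3/4}$, while the error is at most $C(\sqrt L+L^{3/4}/K)$. For a large constant $K$ there is therefore a root with $|\arg\zeta|\le2\delta_n+r/\sigma(0)$.\qed

\subsection{The microscopic limit -- proof of Theorem~\ref{thm:micro}}

Write $z_0=e^{x_0+i\phi_0}$ with $0<|\phi_0|\le\pi$. Take the deterministic index $\nu=\lfloor nH(x_0)\rfloor$, and put $Z_n(v)=Z(v+i\sigma\phi_0)$. By \eqref{eq:cov}, locally uniformly,
\[
\E Z_n(v)\overline{Z_n(v')}\to\sqrt\pi\,e^{(v+\overline{v'})^2/4},\qquad
\E Z_n(v)Z_n(v')\to\mathbf 1_{\{z_0<0\}}\sqrt\pi\,e^{(v+v')^2/4}.
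\]
Each $Z_n(v)$ is a linear combination of the i.i.d.\ variables $E_k-1$ with coefficients $O(\sigma^{-1/2})$. Lindeberg's theorem gives Gaussian finite-dimensional limits. The locally bounded second moments give tightness in the space of entire functions, by Montel's theorem. Comparing covariances, $Z_n$ converges in distribution to
\[
Z_\infty(v)=\pi^{1/4}e^{v^2/4}\,\mathsf G(v/\sqrt2).
\]
On $\cG$, \eqref{eq:A} and Cauchy's estimate show that $f$ and $f'$ are $\tO(\sigma^{-2})$ within any bounded distance of $i\sigma\phi_0$. There the definition of $\cD$ gives $\cD f=\sigma^2(2\cos\phi_0-2)f+\tO(\sigma^{-1})$. By \eqref{eq:B}, locally uniformly on $\cG$,
\begin{equation}\label{eq:fZ}
\sigma^2(2-2\cos\phi_0)f(v+i\sigma\phi_0)=Z_n(v)+o(1).
\end{equation}

It remains to recenter. The function $P_n(z_0e^{v/\sigma})$ has the same zeros as $f(v+y_n+i\sigma\phi_0)$, where $y_n=\sigma(x_0-s_\nu)$ is tight by Lemma~\ref{lem:rigid}. Let $\widetilde y_n$ be obtained from $y_n$ by replacing $E_k$ with $1$ for $|k-\nu|\le J$ in Lemma~\ref{lem:rep}. Then $\widetilde y_n$ is independent of $Z_n$. The replaced variables enter $s_\nu$ with monotone weights $O(1/n)$, so $y_n-\widetilde y_n=\tO(n^{-1/4})$ on $\cG$, by \eqref{eq:expsum}. Hence, when $v$ is replaced by $v+y_n$, every subsequential limit in distribution of the left side of \eqref{eq:fZ} has the form $Z_\infty(v+y_\infty)$, with $y_\infty$ real and independent of $Z_\infty$.

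For fixed real $y$, the Gaussian function $e^{-yv-y^2/2}Z_\infty(v+y)$ has the same covariances as $Z_\infty$. So the shift does not change the law of the zeros. The theorem now follows from Hurwitz's theorem and $\sigma/\sqrt2\sim\sqrt n/(4+|x_0|)$.\qed

\subsection{Optimality of the scale -- proof of Theorem~\ref{thm:local}(iii)}

Let $\nu\in[n/3,2n/3]$ and $r=c_0L^{1/4}$. Let $\mathcal H_\nu$ be the event that $|Z(v+i\pi\sigma/2)|\ge n^{-1/8}$ for all $|v|\le r$. Apply Proposition~\ref{prop:KMT} separately to the four residue classes of $j$ modulo $4$. This gives a two-sided standard complex Brownian motion $\mathbf B$, vanishing at $-J/\sigma$, such that with probability $1-O(1/n)$,
\[
\sup_{|s|\le J/\sigma}\Big|\frac1{\sqrt\sigma}\sum_{-J\le j\le\sigma s}i^j(E_{\nu+j}-1)-\mathbf B(s)\Big|=\tO(n^{-1/4}).
\]
Integrate by parts and note that $e^{r^2}=n^{o(1)}$. With probability $1-O(1/n)$ we get, uniformly for $|v|\le r$,
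\[
Z(v+i\pi\sigma/2)=\int_\R e^{-s^2/2+sv}\,d\mathbf B(s)+O(n^{-1/5}).
\]
Here the range $|s|>J/\sigma$ is negligible, since it contributes an entire function with variance $O(e^{-L^3})$ on $|v|\le2r$. The integral has the law of the complex version of $Z_\infty$. By Proposition~\ref{prop:hole}, $\prob(\mathcal H_\nu)\ge e^{-Cr^4}-O(1/n)\ge n^{-1/10}$ if $c_0$ is small.

We can choose $\lfloor n^{1/3}\rfloor$ indices $\nu\in[n/3,2n/3]$ with disjoint windows $[\nu-J,\nu+J]$. The corresponding events are independent, so with probability $1-O(n^{-2})$ one of them occurs together with $\cG$. For that $\nu$, the derivation of \eqref{eq:fZ} applies with $\phi_0=\pi/2$ on all of $|v|\le r$, with error $\tO(\sigma^{-1/2}e^{r^2})=o(n^{-1/8})$. Hence $P_n(ie^{s_\nu+v/\sigma})\ne0$ for $|v|\le r$. Since $|s_\nu|\le3$ and $\sigma\asymp\sqrt n$, this is the required disc.\qed

\section{Rate of convergence for the beta model}\label{sec:rate}

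We prove Theorem~\ref{thm:rate}, working on $\cG'$. For probability measures, the L\'evy--Prokhorov distance between $\lambda$ and $\lambda'$ is the infimum of those $\eps$ for which $\lambda(A)\le\lambda'(A^\eps)+\eps$ for all closed $A$, where $A^\eps$ is the open $\eps$-neighborhood. Derivatives and double integrals below refer to the coordinates $(x,\phi)$.

We first join the local estimates into a global one. For $|\phi|\le\pi$, and periodically in $\phi$, define
\[
V(w)=\tfrac12\big(\tau^2-\sigma(x)^2\phi^2\big)_+,\qquad V_0(\phi)=\tfrac14L-\log\big(1+n|1-e^{i\phi}|^2\big),\qquad\cE=u-V-V_0.
\]
By \eqref{eq:C}, $u=\frac12\log\sigma+\log\Phi-\log(1+t^2)+o(1)$ on $\Omega$. With \eqref{eq:chart}, this gives $\cE=\cE_\nu+O(\log L)$ there. Covering by small discs and using Proposition~\ref{prop:pot}(b), we conclude that
\begin{equation}\label{eq:mean}
\iint_{D(w_0,r)}|\cE|\le CL^{3/4}r^2\qquad\text{if }|x_0|\le L\text{ and }\ell/\sigma(x_0)\le r\le1.
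\end{equation}

\begin{lem}\label{lem:global}
If $\chi$ is smooth, and constant on each of the sets $\{x\ge L\}$ and $\{x\le-L\}$, then
\[
\Big|\int\chi\,d(\mu_n-\mu_n^*)\Big|\le\frac{CY}{\sqrt n}\iint|\nabla\chi|+\frac1n\iint|\cE|\,|\Delta\chi|.
\]
\end{lem}

\begin{proof}
On $|x|\le L^2$ we have $\partial_\phi^2V=2\pi n(\mu_n^*-\mu)$ as distributions. Insert $u=V+V_0+\cE$ in \eqref{eq:green} and integrate by parts to get
\[
\int\chi\,d(\mu_n-\mu_n^*)=-\frac1{2\pi}\iint(H_n-H)\,\partial_x\chi+\frac1{2\pi n}\iint\big(\cE\,\Delta\chi-\partial_xV\,\partial_x\chi-V_0'\,\partial_\phi\chi\big).
\]
Now use Lemma~\ref{lem:rigid} and the bounds $|\partial_xV|\le L$ and $|V_0'|\le\sqrt n$.
\end{proof}

\subsection{The rate in the plane}

Let $A$ be the complement of the open unit discs around the $n$ roots. On $|z|>\sqrt n$, the planar density of $\mu$ is at most $1/(\pi n(4+L/2)^2)$. Hence
\[
\mu(A)\ge\frac2{4+L/2}-\frac1{(4+L/2)^2},
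\]
while $\mu_n(A^\eps)=0$ for $\eps<1$. So $d_L(\mu_n,\mu)\ge(4-o(1))/L$.

For the upper bound, put $h=L^4/\sqrt n$ and $e^X=\sqrt n/L^6$. Given a closed set $A$, let $A_1$ be $A\cap\{|z|\le e^X\}$, together with the disc $\{|z|\le e^{-X}\}$ if $A$ meets that disc. Mollifying in the coordinate $w$, choose $\chi$ with $\mathbf 1_{A_1}\le\chi\le1$ that vanishes at $w$-distance more than $h$ from $A_1$, and satisfies $|\nabla\chi|\le C/h$ and $|\Delta\chi|\le C/h^2$. Since $he^X=L^{-2}$, its support lies in the Euclidean neighborhood $A^{C/L^2}$. By \eqref{eq:mean} and $Y\le L$, the bound in Lemma~\ref{lem:global} is $O(L^{-2})$. Therefore
\[
\mu(A)\le\mu(|z|>e^X)+\mu(\Gamma_n)+\int\chi\,d\mu_n^*\le\frac2{4+X}+\mu_n(A^{C/L^2})+\frac C{L^2}.
\]
As $X\sim L/2$, we get $d_L(\mu_n,\mu)\le(4+o(1))/L$. Borel--Cantelli gives the first limit in Theorem~\ref{thm:rate}.

\subsection{The rate on the sphere}

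Neighborhoods are now chordal. The length element of the sphere is $|dw|/\cosh x$, and its area element is $dS=dx\,d\phi/\cosh^2x$. The set
\[
\Gamma_n^*=\{e^{x+i\phi}:|\phi|\le\omega(x)-\theta_*\delta_n\cosh x\}
\]
lies in a fixed annulus $|x|\le C$, and $\mu(\Gamma_n^*)=\Lambda(\theta_*)\delta_n=\theta_*\delta_n$. Fix $\theta<\theta_*$. For large $n$, the $\theta\delta_n$-neighborhood of $\Gamma_n^*$ lies in $\{|x|\le C+1,\ |\phi|\le\omega(x)-\frac12(\theta_*-\theta)\delta_n\}$. This set contains no root, by Theorem~\ref{thm:local}(i). Hence
\begin{equation}\label{eq:sphlow}
\widehat d_L(\mu_n,\mu)\ge(\theta_*-o(1))\delta_n.
\end{equation}
On the other hand, the map that defines $\mu_n^*$ moves each point outside $\Gamma_n^*$ by at most $\theta_*\delta_n$, so
\begin{equation}\label{eq:sweep}
\widehat d_L(\mu_n^*,\mu)\le\theta_*\delta_n.
\end{equation}

\begin{lem}\label{lem:transport}
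There are absolute constants $K_0,C$ such that, for every fixed $K\ge K_0$ and all large $n$, on $\cG'$,
\[
\widehat d_L(\mu_n,\mu_n^*)\le\frac{24K(Y+L^{3/8})}{\sqrt n}+\frac{C\delta_n}K.
\]
\end{lem}

This lemma completes the proof of Theorem~\ref{thm:rate}. Indeed, $Y$ is tight by Lemma~\ref{lem:rigid}. Letting $n\to\infty$ and then $K\to\infty$, we see that $\widehat d_L(\mu_n,\mu_n^*)/\delta_n\to0$ in probability. With \eqref{eq:sphlow} and \eqref{eq:sweep}, this gives the second limit. Also $Y\le C\sqrt L$ with probability $1-O(n^{-2})$, so the choice $K=K_0$ and Borel--Cantelli give the almost sure bounds.

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Put $h=K(Y+L^{3/8})/\sqrt n$. Given a closed set $A$, form $A_1$ by adding the closed ball of radius $10h$ around a pole whenever $A$ meets that ball. The layer $\mathcal L=A_1^{3h}\smallsetminus A_1^h$ is then at distance at least $7h$ from both poles.

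Let $k_p(p')$ be a fixed smooth non-negative bump function of $|p-p'|^2/h^2$, supported in $|p-p'|\le h/2$ and normalized by $\int k_p\,dS=1$. Define
\[
\chi=\int_{A_1^h}k_p\,dS(p),\qquad\chi_1=\int_{\mathcal L}k_p\,dS(p).
\]
Then $\mathbf 1_A\le\chi\le\chi+\chi_1\le\mathbf 1_{A^{24h}}$. Moreover, $\chi+\chi_1=1$ on the open set $A_1^{2h}$, which contains the support of $\chi$. Thus $|\nabla\chi|\le|\nabla\chi_1|$ and $|\Delta\chi|\le|\Delta\chi_1|$ everywhere.

Let $p\in\mathcal L$ have radial coordinate $x_p$. Its distance from the polar axis is $1/\cosh x_p\ge4h$. So on the support of $k_p$ we have $\cosh x\asymp\cosh x_p$ and $|x|<L$. In the coordinate $w$ this support lies in a disc of radius $2h\cosh x_p\in[\ell/\sigma(x_p),1]$, and
\[
|\nabla k_p|\le\frac C{h^3\cosh x_p},\qquad|\Delta k_p|\le\frac C{h^4\cosh^2x_p}.
\]
Hence $\iint|\nabla k_p|\le Ch^{-1}\cosh x_p$, and $\iint|\cE||\Delta k_p|\le CL^{3/4}h^{-2}$ by \eqref{eq:mean}. Put $d\mathsf m=\cosh x\,dS=dx\,d\phi/\cosh x$. Lemma~\ref{lem:global} now gives
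\[
\int\chi\,d(\mu_n-\mu_n^*)\le C\Big(\frac Y{h\sqrt n}+\frac{L^{3/4}}{nh^2}\Big)\mathsf m(\mathcal L)\le\frac CK\int\chi_1\,d\mathsf m.
\]
Outside $\Gamma_n$ we have $\mathsf m\le C\mu\le C\mu_n^*$, and $\mathsf m(\Gamma_n)\le\int2\omega(x)/\cosh x\,dx\le C\delta_n$. So for $K\ge K_0$ the right side is at most $\int\chi_1\,d\mu_n^*+C\delta_n/K$. Therefore
\[
\mu_n(A)\le\int(\chi+\chi_1)\,d\mu_n^*+\frac{C\delta_n}K\le\mu_n^*(A^{24h})+\frac{C\delta_n}K.\qedhere
\]
\end{proof}

\appendix
\section{Appendix: probabilistic tools}

\begin{prop}[{\cite[Theorem~1.1]{RV}}]\label{prop:RV}
Let $\eta\in\R^m$ have independent coordinates with densities bounded by $1$, and let $Q$ be an $N\times m$ matrix with orthonormal rows. Then $Q\eta$ has a density bounded by $C^N$, where $C$ is absolute.
\end{prop}

Applied to $(QQ^{\mathsf T})^{-1/2}Q$, this gives the bound $(\sqrt2C)^N$ for any matrix $Q$ with $QQ^{\mathsf T}\ge\frac12\mathrm{Id}$. This is the form used in Lemma~\ref{lem:net}.

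\begin{prop}[\cite{KMT}]\label{prop:KMT}
Let $S_k$ be the partial sums of i.i.d.\ variables with mean zero, variance one and a finite exponential moment. They can be coupled with a standard Brownian motion $B$ so that
\[
\prob\Big(\max_{k\le m}|S_k-B(k)|>C\log m+t\Big)\le Ce^{-ct},\qquad m\ge1,\ t>0,
\]
where $C,c$ depend only on the law of the summands.
\end{prop}

The last estimate is the lower bound on the hole probability in \cite{ST3}. We repeat its short proof, because we need a bound on $|\mathsf G|$ and not only the absence of zeros.

\begin{prop}\label{prop:hole}
If $\mathsf G$ has complex coefficients and $r\ge1$, then $\prob(\min_{|v|\le r}|\mathsf G(v)|\ge1)\ge e^{-Cr^4}$.
\end{prop}

\begin{proof}
Put $N=\lceil48r^2\rceil$. We have $r^k/\sqrt{k!}\le e^{r^2/2}$ for all $k$, and $r^k/\sqrt{k!}\le(er^2/k)^{k/2}\le4^{-k}$ for $k>N$. It therefore suffices that $|\gamma_0|\ge3$, that $|\gamma_k|\le e^{-r^2/2}/N$ for $1\le k\le N$, and that $|\gamma_k|\le2^k$ for $k>N$. This has probability at least $c\,(e^{-r^2}/(2N^2))^N\ge e^{-Cr^4}$.
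\end{proof}

\end{document}
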